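\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title{Crossings and Nestings of Any Number of Edges\\ in Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a partition of $[n]$. Level $l$ over $\pi$ consists of the
partitions of $[n+l]$ that induce $\pi$ on their last $n$ points.
Poznanovi\'c and Yan considered linear combinations of the numbers of
$2$-crossings and $2$-nestings with coefficients in an abelian group.
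They proved that if such a statistic has equal distributions over two
partitions on levels $0$ and $1$, then it has equal distributions on
all levels. We extend this theorem to nestings of any order $r$, for
which the first $r$ levels suffice, and we strengthen its conclusion to
a bijection that preserves the diagram of the added arcs. We then find
the exact number of levels needed for $\alpha\,cr_r+\beta\,ne_r$, where
$cr_r$ and $ne_r$ count $r$-crossings and $r$-nestings, for every $r$
and every abelian group. It is $r$ if $r=2$, or if $\alpha=0$ and
$\beta$ has infinite order. In all other nontrivial cases no finite
number of levels is enough.
\end{abstract}

\section{Introduction and Statement of Main Results}

Klazar \cite{klazar} discovered that the distribution of crossings and
nestings of two edges on a subtree of the tree of matchings is
determined by the first two levels of that subtree. Poznanovi\'c and
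Yan \cite{py} proved the corresponding theorem for set partitions. The
purpose of this paper is to decide how far their theorem extends to
crossings and nestings of more than two edges. The passage to higher
order is one of the directions suggested at the end of \cite{klazar}.

Earlier work on higher order has dealt mostly with the size of the
largest crossing or nesting. Chen, Deng, Du, Stanley and Yan
\cite{cddsy} showed that these two sizes have a symmetric joint
distribution. Mishna and Yen \cite{my} and Burrill, Elizalde, Mishna
and Yen \cite{bemy} gave generating trees, with vector labels, for
partitions without an $r$-nesting. Our statistics count all
$r$-crossings and $r$-nestings, and we know of no earlier theorem of
Klazar's type for them when $r\ge3$.

We first fix notation. A partition of $[n]=\{1,\dots,n\}$ is drawn with
an \emph{arc} $(x,y)$, $x<y$, between any two consecutive elements of
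a block. Arcs $(x_1,y_1),\dots,(x_r,y_r)$ with $x_1<\dots<x_r$ form an
\emph{$r$-crossing} if $x_r<y_1<\dots<y_r$, and an \emph{$r$-nesting}
if $x_r<y_r<\dots<y_1$. Equivalently, they cross pairwise, or nest
pairwise. We write $cr_r(\pi)$ and $ne_r(\pi)$ for the numbers of
$r$-crossings and $r$-nestings of $\pi$.

For a nonempty partition $\pi$ of $[n]$, let $\T(\pi,l)$ be the set of
partitions of $[n+l]$ whose restriction to the last $n$ points is
order-isomorphic to $\pi$. This is level $l$ of the subtree rooted at
$\pi$ in the tree of partitions of \cite{py}. An arc of
$\mu\in\T(\pi,l)$ is \emph{new} if its left end is in $[l]$, and
\emph{old} otherwise. The \emph{frame} of $\mu$ is the partition
obtained by keeping the new arcs, their ends and the points of $[l]$,
and relabelling in order. In particular, the frame records the
restriction of $\mu$ to $[l]$.

A statistic $s$ \emph{agrees on level $l$} for $\lambda$ and $\pi$ if
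the multisets $s(\T(\lambda,l))$ and $s(\T(\pi,l))$ are equal. The
\emph{depth} $d(s)$ is the least $d$ such that, for all nonempty
$\lambda$ and $\pi$, agreement on levels $0,\dots,d-1$ implies
agreement on all levels. We put $d(s)=\infty$ if there is no such $d$.
Throughout, $G$ is an abelian group.

\begin{theorem}\label{T:main}
Let $r\ge2$, let $\alpha,\beta_2,\dots,\beta_r\in G$, and let
$s=\alpha\,cr_2+\sum_{j=2}^r\beta_j\,ne_j$. Assume that either
\begin{enumerate}
\item[(i)] $r=2$, or
\item[(ii)] $G$ is a totally ordered group, $0\le\alpha\le\beta_2$, and
$\beta_j\ge0$ for all $j$.
\end{enumerate}
Then the following hold for nonempty partitions $\lambda$ and $\pi$.
\begin{enumerate}
\item[(a)] If $s$ agrees on levels $0,\dots,r-1$, then for every $l$
there is a bijection $\T(\lambda,l)\to\T(\pi,l)$ that preserves $s$,
the number of blocks and the frame.
\item[(b)] Let $r=2$ and $s'=\beta_2\,cr_2+\alpha\,ne_2$. If
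$s(\T(\lambda,l))=s'(\T(\pi,l))$ for $l=0,1$, then for every $l$ there
is a bijection $\T(\lambda,l)\to\T(\pi,l)$ that carries $s$ to $s'$.
It preserves the number of blocks and the sets of left ends and of
right ends of arcs lying in $[l]$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{py} is the case $r=2$ with only the statistic and
the number of blocks retained. The next theorem gives the depth of the
direct analogue, in order $r$, of the statistic studied there.

\begin{theorem}\label{T:depth}
Let $r\ge2$ and let $\alpha,\beta\in G$ be not both zero. Then
\[
d(\alpha\,cr_r+\beta\,ne_r)=
\begin{cases}
r&\text{if $r=2$, or if $\alpha=0$ and $\beta$ has infinite order,}\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For crossings the failure is stronger than this. The first
disagreement can occur on any prescribed level, and it cannot be
detected earlier by recording further crossings and nestings.

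\begin{theorem}\label{T:cross}
Let $s=\sum_{j=2}^R(\alpha_j\,cr_j+\beta_j\,ne_j)$ have coefficients in
$G$, with $\alpha_j\ne0$ for some $j\ge3$. For every $l\ge2$ there are
two partitions of the same set, with the same number of blocks, for
which the joint statistic $(cr_2,\dots,cr_R,ne_2,\dots,ne_R)$ agrees
on levels $0,\dots,l-1$, while $s$ does not agree on level $l$.
\end{theorem}

Theorem \ref{T:main} is proved in Section \ref{S:main} and applied in
Section \ref{S:app}. Section \ref{S:build} constructs partitions with
prescribed local parameters. They are used in Section \ref{S:cross} to
prove Theorem \ref{T:cross}, and in Section \ref{S:mod} to complete
the proof of Theorem \ref{T:depth}. Both of those sections use the
doubling construction of Prouhet \cite{prouhet}, Thue and Morse. Its
effect on scattered subwords is due to Ochsenschl\"ager (see
\cite{llr}); we prove the versions that we need.

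The following differences between order two and higher order explain
the shape of the results.
\begin{enumerate}
\item In order two each new arc interacts with the old arcs on its own,
so the order of the blocks of $\pi$ does not matter. In higher order
several new arcs act together, and the order of the blocks matters.
\item The old arcs under a nesting of new arcs are determined by one
block minimum, and their number increases with that minimum. In an
ordered group this lets us recover the relevant data from the first
levels. Modulo an integer the monotonicity is lost.
\item The old arcs that cross a crossing of new arcs are determined by
two block minima. This leaves enough freedom to hide a difference from
any given number of levels.
\end{enumerate}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

An arc $(x,y)$ \emph{covers} the points strictly between $x$ and $y$,
and it covers another arc if it covers both of its ends. Let
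$b_1<\dots<b_k$ be the block minima of $\pi$. For $m\ge1$ and
$i\le i'$, let
\begin{itemize}
\item $u_m(i,i')$ be the number of $m$-crossings of $\pi$ all of whose
arcs cover both $b_i$ and $b_{i'}$;
\item $v_m(i)$ be the number of $m$-nestings of $\pi$ lying entirely to
the left of $b_i$.
\end{itemize}
The numbers $u_1(i,i)$ and $v_1(i)$ are the parameters $u_i$ and $v_i$
of \cite{py}.

A new arc of $\mu\in\T(\pi,l)$ whose right end is not in $[l]$ is
called a \emph{link}. The links end at distinct block minima of the
copy of $\pi$, say at those indexed by $I=\{i_1<\dots<i_t\}$. The frame
$\nu$ of $\mu$ belongs to the set $\F(l,t)$ of partitions of $[l+t]$ in
which each of the last $t$ points is a right end of an arc and is not a
left end. Conversely, every $\nu\in\F(l,t)$ and every $t$-subset $I$ of
$[k]$ determine a unique element $\pi[\nu,I]$ of $\T(\pi,l)$. It has
$|\nu|+k-t$ blocks, where $|\nu|$ is the number of blocks of $\nu$.

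Number the links by their right ends, and let $\sigma(a)$ be the rank
of the left end of the $a$-th link. The permutation $\sigma$ depends
only on $\nu$. Let $\mathrm{Inc}_c$ and $\mathrm{Dec}_c$ be the sets of
sequences $a_1<\dots<a_c$ on which $\sigma$ is increasing and
decreasing, respectively.

\begin{lemma}\label{L:formula}
For $\mu=\pi[\nu,I]$ and $j\ge2$,
\begin{align}
cr_j(\mu)&=cr_j(\pi)+cr_j(\nu)+\sum_{c=1}^{j-1}\sum_{\mathrm{Inc}_c}
u_{j-c}(i_{a_1},i_{a_c}),\label{E:cr}\\
ne_j(\mu)&=ne_j(\pi)+ne_j(\nu)+\sum_{c=1}^{j-1}\sum_{\mathrm{Dec}_c}
v_{j-c}(i_{a_1}).\label{E:ne}
\end{align}
\end{lemma}

\begin{proof}
The first two terms count the configurations with only old arcs or only
new arcs. In any other configuration all new arcs are links. Links
$a<a'$ cross if $\sigma(a)<\sigma(a')$, and otherwise $a'$ covers $a$.
A link ending at $b_i$ crosses exactly the old arcs that cover $b_i$,
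and it nests with exactly the old arcs to the left of $b_i$. Sorting
the configurations by their set of links gives both formulas.
\end{proof}

For $s$ as in Theorem \ref{T:main}, define
\[
w_1(i)=u_1(i,i)\,\alpha+\sum_{j=2}^r v_{j-1}(i)\,\beta_j,\qquad
w_c(i)=\sum_{j=c+1}^r v_{j-c}(i)\,\beta_j\quad(2\le c<r).
\]
A superscript will indicate the partition when necessary. By Lemma
\ref{L:formula},
\begin{equation}\label{E:s}
s(\pi[\nu,I])=s(\pi)+s(\nu)+\sum_{c=1}^{r-1}\sum_{\mathrm{Dec}_c}
w_c(i_{a_1}).
\end{equation}
Note that $w_c(i)$ can occur in \eqref{E:s} only if $i\le k-c+1$.
Note also that $|\T(\pi,1)|=k+1$. Thus agreement on levels $0$ and $1$
forces $\lambda$ and $\pi$ to have the same value of $s$ and the same
number $k$ of blocks.

\begin{lemma}\label{L:decode}
Assume (ii), and let $1\le d<r$. If $s$ agrees for $\lambda$ and $\pi$
on levels $0,\dots,d$, then $w_c^\lambda(i)=w_c^\pi(i)$ for all
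$c\le d$ and $i\le k-c+1$.
\end{lemma}

\begin{proof}
Each $v_m(i)$ is nondecreasing in $i$. So is $u_1(i,i)+v_1(i)$, which
counts the arcs that start before $b_i$. Since
\[
u_1\alpha+v_1\beta_2=(u_1+v_1)\alpha+v_1(\beta_2-\alpha),
\]
every $w_c(i)$ is nondecreasing in $i$.

We use induction on $c$ and look at level $c$. The only frame on this
level for which $w_c$ occurs in \eqref{E:s} is the frame $\nu_c$
consisting of $c$ nested links. For every other frame,
$s(\lambda[\nu,I])=s(\pi[\nu,I])$ by the induction hypothesis. Remove
these common values from the two multisets. What remains, apart from
the common summand $s(\pi)+s(\nu_c)$, is the multiset of values
\[
S(I)+w_c(i_1),\qquad\text{where}\quad
S(I)=\sum_{e=1}^{c-1}\sum_{a=1}^{c}\binom{c-a}{e-1}w_e(i_a),
\]
and $I$ runs over the $c$-subsets of $[k]$. By the induction
hypothesis, $S(I)$ is the same for $\lambda$ and $\pi$.

Suppose that $i\le k-c+1$ is least with
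$w_c^\lambda(i)\ne w_c^\pi(i)$. Remove also the values with $i_1<i$,
which are common to both multisets. By monotonicity, the smallest
remaining value is $S(\{i,\dots,i+c-1\})+w_c(i)$. It differs for
$\lambda$ and $\pi$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
(a) Under (ii), Lemma \ref{L:decode} and \eqref{E:s} show that
$\lambda[\nu,I]\mapsto\pi[\nu,I]$ is the required bijection.

Under (i), formula \eqref{E:s} reads
\[
s(\pi[\nu,I])=s(\pi)+s(\nu)+\sum_{i\in I}w_1(i).
\]
The values on level $1$ are $s(\pi)$ and $s(\pi)+w_1(i)$ for $i\in[k]$.
Hence there is a permutation $\tau$ of $[k]$ with
$w_1^\lambda(i)=w_1^\pi(\tau(i))$ for all $i$, and we take
$\lambda[\nu,I]\mapsto\pi[\nu,\tau(I)]$.

(b) In the same way, $s(\lambda)=s'(\pi)$, and some permutation $\tau$
matches the weights $w_1$ of $\lambda$ for $s$ with those of $\pi$ for
$s'$. Kasraoui and Zeng \cite[Theorem 1.1]{kz} constructed an involution
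$\nu\mapsto\nu^*$ on the partitions of a given set that exchanges
$cr_2$ and $ne_2$ and preserves the sets of left ends and of right ends
of arcs. It therefore preserves $\F(l,t)$ and the number of blocks. We
take $\lambda[\nu,I]\mapsto\pi[\nu^*,\tau(I)]$.
\end{proof}

\section{Applications and Examples}\label{S:app}

Recording several nesting statistics at once can reduce the number of
levels needed.

\begin{corollary}
Let $1=r_0<r_1<\dots<r_p$ and $g=\max_a(r_a-r_{a-1})$. The joint
statistic $(ne_{r_1},\dots,ne_{r_p})$ has depth at most $g+1$. If
$r_1=2$, this remains true when $cr_2$ is appended. In particular,
$(cr_2,ne_2,ne_3,\dots,ne_r)$ has depth $2$ for every $r$.
\end{corollary}

\begin{proof}
Order the values lexicographically, with $cr_2$ last if it is present.
Then (ii) holds. By Lemma \ref{L:decode}, levels $0,\dots,g$ determine
$w_c(i)$ for $c\le g$ and $i\le k-c+1$. For $c>g$, a nonzero coordinate
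of $w_c(i)$ has the form $v_m(i)$ with $1\le m<r_p$. It is also a
coordinate of $w_e(i)$, where $m+e$ is the least $r_a$ exceeding $m$,
and $e\le g<c$. So all terms of \eqref{E:s} are determined. Finally,
every statistic has depth at least $2$ if it vanishes on partitions
without arcs, because level $0$ does not determine the size of level
$1$.
\end{proof}

\begin{example}
For $\lambda=\{\{1\},\{2,3\},\{4\}\}$ and
$\pi=\{\{1\},\{2\},\{3,4\}\}$, the statistic $ne_3$ agrees on all
levels, although $ne_2$ does not agree on level $1$.
\end{example}

\begin{proof}
In both partitions $v_2$ vanishes. The sequences $v_1$ are $(0,0,1)$
and $(0,0,0)$, and $v_1(3)$ never occurs in \eqref{E:ne} when $j=3$.
\end{proof}

\begin{example}\label{X:sharp}
Let $\lambda=\{\{1\},\dots,\{r-1\},\{r,r+1\}\}$ and
$\pi=\{\{1,2\},\{3\},\dots,\{r+1\}\}$. If $\beta\ne0$, then
$\beta\,ne_r$ agrees on levels $0,\dots,r-2$ but not on level $r-1$.
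\end{example}

\begin{proof}
Both partitions have $r$ blocks and one arc. On levels up to $r-2$
there are fewer than $r$ arcs. On level $r-1$, an $r$-nesting must
consist of $r-1$ links covering the old arc. This is possible over
$\pi$ and impossible over $\lambda$.
\end{proof}

The last example is a small instance of the failure described in
Theorem \ref{T:cross}.

\begin{example}
Let $\lambda$ and $\pi$ be the partitions of $[10]$ whose arcs are
$(1,5),(6,10)$ and $(1,6),(9,10)$, respectively. Then $cr_3$ agrees on
levels $0,1,2$ but not on level $3$.
\end{example}

\begin{proof}
Both have eight blocks and no crossing. In each, $u_1(i,i')=1$ for six
pairs $i<i'$, and it is $0$ for the other such pairs. By \eqref{E:cr},
levels $0,1,2$ agree. On level $3$, the value $cr_3=4$ requires three
crossing links ending under one old arc. This happens twice over
$\lambda$ and four times over $\pi$.
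\end{proof}

\section{Partitions with Prescribed Parameters}\label{S:build}

For a permutation $\omega$, let $\inc_m(\omega)$ and $\dec_m(\omega)$
count its increasing and decreasing subsequences of length $m$. Let
$P(p,T)$ be the permutation made of $p$ increasing runs of length $T$,
each lying below the preceding one. Then
$\dec_m(P(p,T))=\binom pm T^m$.

We repeatedly use the fact that the matrix $\big(\binom pm\big)$, with
$p$ and $m$ in the same interval of nonnegative integers, is
unitriangular, so its rows form a lattice basis. Consequently:
\begin{enumerate}
\item[(U)] finitely many integer vectors become nonnegative integer
combinations of the rows after a common translation, and they can be
made equal to one another by adding such combinations.
\end{enumerate}

We build partitions from left to right. An arc is \emph{open} if only
its left end has been placed, and it is \emph{older} than the arcs
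opened after it. We begin with $H$ points, each opening an arc. Open
arcs are \emph{free} unless we \emph{reserve} them when they are
opened. For a permutation $\omega$ of $[p]$, a \emph{move of type
$\omega$} takes the $p$ oldest free arcs and appends $p$ points. The
$a$-th point closes the $\omega(a)$-th oldest of these arcs and opens a
new arc. A move with $p=1$ is a \emph{step}. Moves create no block
minima, and they have the following property.
\begin{enumerate}
\item[(Q)] The arcs closed in a move of type $\omega$ contain
$\inc_m(\omega)$ $m$-crossings and $\dec_m(\omega)$ $m$-nestings. Arcs
closed in different moves never nest, since the one closed first is
older.
\end{enumerate}
Property (Q) persists if we also allow a move that closes the oldest
free arc without opening a new one. Fix $R\ge3$.

\begin{lemma}\label{L:semigroup}
Let $Y$ be a positive integer and $T=2^{R+2}Y$. For all large $N$,
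every integer vector $(\xi_1,\dots,\xi_{R-1})$ with entries in
$[N/2,NY]$ is a sum of vectors
$(\dec_1(\omega),\dots,\dec_{R-1}(\omega))$ with $\omega$ of size at
most $RT$.
\end{lemma}

\begin{proof}
By unitriangularity, we can make all entries divisible by $T^R$ by
subtracting fewer than $T^R$ copies of the vector of each $P(p,1)$,
$p<R$. The result $\xi'$ differs from $\xi$ by an amount bounded
independently of $N$. The numbers
\[
n_p=\sum_{m=p}^{R-1}(-1)^{m-p}\binom mp\xi'_mT^{-m}\qquad(1\le p<R)
\]
are integers, and binomial inversion gives
$\xi'_m=\sum_pn_p\binom pmT^m$. For large $N$ we have
$T^pn_p\ge\xi'_p-2^RNY/T=\xi'_p-N/4>0$. So $\xi'$ is a sum of vectors
of the permutations $P(p,T)$.
\end{proof}

A \emph{skeleton} consists of marked points $z_1<\dots<z_K$ on a line
and finitely many arcs with distinct unmarked ends. Let
$\bar u_m(i,i')$ be the number of its $m$-crossings that cover $z_i$
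and $z_{i'}$. An array $y_m(i)$, with $1\le m<R$ and $1\le i\le K$, is
\emph{$E$-steep} if, putting $y_m(0)=0$, we have
\begin{equation}\label{E:steep}
y_m(i)-y_m(i-1)>2^E\sum_{m'<m}y_{m'}(K)\qquad\text{for all $m$ and $i$.}
\end{equation}

\begin{proposition}\label{P:build}
Let $y$ be an $E$-steep integer array. Consider finitely many pairs,
each consisting of a skeleton with $K$ marked points and at most $E$
arcs, and an integer array $x_m(i)$, $2\le m<R$, $1\le i\le K$. There
are positive integers $H,N$, integers $C_m$, and for each pair a
partition with $H+K$ blocks, such that for $1\le m<R$:
\begin{enumerate}
\item[(a)] if $i\le H$, then $v_m(i)=0$, and $u_m(i,i')$ equals
$\binom{i-1}m$ for $i\le i'\le H$ and $0$ for $i'>H$;
\item[(b)] $u_m(H+i,H+i')=\bar u_m(i,i')$ for $1\le i<i'\le K$;
\item[(c)] $u_m(H+i,H+i)$ equals $H$ for $m=1$ and $C_m+x_m(i)$ for
$m\ge2$;
\item[(d)] $v_m(H+i)=Ny_m(i)$.
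\end{enumerate}
Moreover, all these partitions have the same number of points and the
same values of $cr_j$ and $ne_j$ for $2\le j\le R$.
\end{proposition}

\begin{proof}
After the $H$ initial points, make $H$ steps. Then read the skeleton
from left to right, and proceed as follows.
\begin{itemize}
\item At a left end, make a step, reserve the arc that it opens, and
make $H$ more steps.
\item At a right end, append a point that closes the corresponding
reserved arc and opens a free one.
\item At $z_i$, make a sequence of moves, called the $i$-th
\emph{spacer}. Then append a singleton and make one move, of type
$\omega_i$, that closes all the free arcs.
\end{itemize}
There are always at least $H-E$ free arcs. The block minima are the
initial points and the singletons. The first $H$ steps close the
initial arcs in order, which gives (a).

The $H$ steps after a reservation close every free arc older than the
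reserved one. Hence no free arc covers a reserved arc, and the free
arcs covering a singleton are covered by all reserved arcs that cover
it. No free arc covers two singletons. This proves (b) and shows that
\[
u_m(H+i,H+i)=\bar u_m(i,i)+\inc_m(\omega_i).
\]
For $m=1$ the right side is $H$. Let $\omega_i$ consist of increasing
runs of lengths less than $R$, each below the preceding one. A run of
length $p$ contributes $\binom pm$ to $\inc_m$. By (U), we can choose
the $C_m$ and the numbers of runs of lengths $2,\dots,R-1$,
independently of $H$, so that (c) holds for every pair and every $i$.
For large $H$, runs of length $1$ bring $\omega_i$ to the required
size. Fix such an $H$ with $H\ge E+RT$, where $T$ is given by Lemma
\ref{L:semigroup} for $Y=\max_{m,i}y_m(i)$.

We choose the spacers successively to obtain (d). Let $\xi_m$ be
$Ny_m(i)$ minus the number of $m$-nestings among the arcs closed before
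the $i$-th spacer. By (Q), a move of type $\omega$ in this spacer adds
exactly $\dec_m(\omega)$ to the number of closed $m$-nestings. By Lemma
\ref{L:semigroup}, it suffices to show that $\xi_m\ge N/2$ for large
$N$.

Every nesting consists of some reserved arcs and some free arcs, and
the free arcs are closed in a single move. Consider the $m$-nestings
closed before the $i$-th spacer. Those whose free part is empty or
comes from a move outside the spacers number at most some $N_0$ that is
independent of $N$. In the others, the free part lies to the left of
the previous singleton. At most $Ny_m(i-1)$ of these contain no
reserved arc, and at most $2^EN\sum_{m'<m}y_{m'}(i-1)$ contain one.
Thus \eqref{E:steep} gives $\xi_m\ge N-N_0$, as required.

When the whole skeleton has been read, all open arcs are free. By (Q)
and (U), further moves of types $P(p,1)$, $2\le p\le R$, make
$ne_2,\dots,ne_R$ the same for all pairs. Finally, close the open arcs
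one at a time, always taking the oldest. For $1\le h\le R$, insert
$f_h$ steps while exactly $h$ arcs are open. This creates no nestings.

Count each crossing at its first right end. The crossings counted
before this final phase do not depend on the $f_h$, because the arcs
then open are closed in a fixed order. In the final phase, a point
placed while $h$ arcs are open is the first right end of
$\binom{h-1}{j-1}$ $j$-crossings. So each of the $f_h$ steps adds one
point and adds $\binom{h-1}{j-1}$ to $cr_j$. By (U), suitable $f_h$
make the number of points and $cr_2,\dots,cr_R$ the same for all pairs.
\end{proof}

\section{Proof of Theorem \ref{T:cross}}\label{S:cross}

Fix $l\ge2$. The joint statistic
$\mathbf s=(cr_2,\dots,cr_R,ne_2,\dots,ne_R)$ takes values in
$\Gamma=\Z^{2R-2}$, and $s=f\circ\mathbf s$ for a homomorphism
$f:\Gamma\to G$. Let $r$ be the least index $j\ge3$ with
$\alpha_j\ne0$. Choose a homomorphism $\chi:G\to\mathbb C^*$ with
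$\zeta=\chi(\alpha_r)\ne1$. It exists because $\mathbb C^*$ is divisible
and has elements of every order. A \emph{bundle} is an $(r-2)$-crossing.
It contains $e_m=\binom{r-2}m$ $m$-crossings, and
\begin{equation}\label{E:bundle}
\sum_{j=3}^Re_{j-2}\,\alpha_j=\alpha_r.
\end{equation}

\medskip\noindent\textbf{The skeletons.}
There are $M$ \emph{sites}, numbered $g=0,\dots,M-1$. Site $g$ has
marked points $z(g,a)$ with \emph{labels} $a\in[l]$. The points with
$a<l$ come first, in lexicographic order of $(g,a)$. They are followed
by $z(M-1,l),\dots,z(0,l)$. The arcs depend on
$\eta\in\{0,1\}^{l-2}$ and $\epsilon\in\{0,1\}^M$.

For each $a\le l-2$ with $\eta_a=1$, site $g$ has a bundle that covers
$z(g,a)$, $z(g,a+1)$ and no other marked point. The site also has
\emph{long} arcs. These include four bundles $Q_1,\dots,Q_4$, whose left
ends lie next to $z(g,l-1)$ in the order
\[
Q_1,\ z(g,l-1),\ Q_2,\ Q_3,\ Q_4,
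\]
and whose right ends lie next to $z(g,l)$ in the order
\begin{align*}
&Q_3,\ Q_4,\ Q_2,\ z(g,l),\ Q_1&&\text{if $\epsilon_g=1$},\\
&Q_4,\ Q_3,\ Q_1,\ z(g,l),\ Q_2&&\text{if $\epsilon_g=0$}.
\end{align*}
The remaining long arcs form $l!-1$ further copies of these four
bundles. Each copy is nested inside the previous one, and they cover no
marked point of site $g$. Every long arc of site $g$ covers all points
and arcs of the sites $g'>g$.

For either value of $\epsilon_g$, exactly two of the four bundles cross
each other. So the long arcs of a site contain
$e'_m=l!\,\big(2e_m+\binom{2r-4}m\big)$ $m$-crossings. Consider distinct
points $z(g,a)$ and $z(g',a')$, where $g\le g'$, and $a<a'$ if $g=g'$.
The number of $m$-crossings covering both is
\begin{equation}\label{E:skel}
e'_m\,g+e_m\cdot
\begin{cases}
1&\text{if $g<g'$ and $a\ge l-1$},\\
\eta_a&\text{if $g=g'$ and $a'=a+1\le l-1$},\\
\epsilon_g&\text{if $g=g'$ and $(a,a')=(l-1,l)$},\\
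0&\text{otherwise}.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Schemes and words.}
Let $\Lambda$ be the lattice with coordinates $\gamma$, $x_{m,a}$
($2\le m<R$) and $y_{m,a}$ ($1\le m<R$), where $a\in[l]$. We shall
assign to each site a vector $D_g\in\Lambda$ with $\gamma(D_g)=g$. We
shall then obtain from Proposition \ref{P:build} a partition for every
$(\eta,\epsilon)$ such that, at the block minimum corresponding to
$z(g,a)$,
\begin{equation}\label{E:data}
u_m=C_m+x_{m,a}(D_g)\quad(m\ge2),\qquad v_m=C_{m,a}+y_{m,a}(D_g).
\end{equation}
Here $u_m$ stands for the diagonal value $u_m(i,i)$, and the constants
$C_m,C_{m,a}$ do not depend on $g,\eta,\epsilon$.

Let $\mu$ be an extension of such a partition, with frame $\nu$ and
index set $I$. Suppose that its links to marked points meet the sites
$g_1<\dots<g_p$ in the nonempty label sets $J_1,\dots,J_p$, and that
these links form the permutation $\rho$. We call
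$(J_1,\dots,J_p;\rho)$ the \emph{scheme} of $\mu$. The sets $J_i$
determine the left-to-right order of the marked points involved. Hence
Lemma \ref{L:formula}, Proposition \ref{P:build} and \eqref{E:skel} give
\begin{equation}\label{E:scheme}
\mathbf s(\mu)=\mathbf c+\sum_{i=1}^p
\big(\phi_i(D_{g_i})+\epsilon_{g_i}\kappa_i\big).
\end{equation}
The vector $\mathbf c$ depends on $\nu$, $I\cap[H]$, the scheme and
$\eta$, but not on $\epsilon$ or the $g_i$. By Proposition
\ref{P:build}(a), the links to the first $H$ minima contribute only to
$\mathbf c$. The homomorphisms $\phi_i:\Lambda\to\Gamma$ and the vectors
$\kappa_i\in\Gamma$ depend only on the scheme, and not on $M$, $H$ or
the $D_g$. They have the following form.
\begin{itemize}
\item The $cr_2$-coordinate of $\phi_i$ is $0$. For $m\ge2$, its
$cr_{m+1}$-coordinate is $\sum_{a\in J_i}x_{m,a}$ plus an integer
multiple of $l!\,\gamma$.
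\item Its $ne_{m+1}$-coordinate is $\sum_{a\in J_i}y_{m,a}$ plus a
linear form in the $y_{m',a}$ with $m'<m$.
\item $\kappa_i=0$ unless $\{l-1,l\}\subseteq J_i$.
\end{itemize}

A scheme thus defines a word whose letters are the triples
$(J_i,\phi_i,\kappa_i)$. For any word $W$ in such letters, let $\phi_W$
be the sum of its maps $\phi_i$. Call $W$ \emph{active} if one of its
label sets contains $\{l-1,l\}$. There are finitely many schemes with
fewer than $l$ links. List the active factors (contiguous subwords) of
their words as $W_1,\dots,W_h$, in order of nondecreasing length, and
put $M=2^h$. Write $g=\sum_{n=1}^hg_n2^{n-1}$ in binary. Finally, let
$\psi=f\circ\phi_1:\Lambda\to G$, where $\phi_1$ belongs to the scheme
$([l];\mathrm{id})$.

\begin{lemma}\label{L:delta}
There are $\delta_1,\dots,\delta_h\in\Lambda$ with
\[
\gamma(\delta_n)=2^{n-1},\qquad\phi_{W_n}(\delta_n)=0,\qquad
\chi(\psi(\delta_n))\ne1,
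\]
such that Proposition \ref{P:build} yields partitions satisfying
\eqref{E:data} with $D_g=\sum_ng_n\delta_n$.
\end{lemma}

\begin{proof}
Counting with multiplicity, let $W_n$ contain $p_n$ labels less than
$l$ and $q_n$ labels equal to $l$. Then $p_n,q_n\ge1$ and $p_n+q_n<l$.
In particular, some label $a_n<l$ does not occur in $W_n$.

Put $\gamma(\delta_n)=2^{n-1}$ and
$x_{r-1,a_n}(\delta_n)=\theta_n\in\{0,1\}$, where $\theta_n$ will be
chosen last. Set the other $x_{m,a}(\delta_n)$ with $a<l$ equal to $0$.
The crossing coordinates of the equation $\phi_{W_n}(\delta_n)=0$ then
determine the $x_{m,l}(\delta_n)$. These are integers because $q_n$
divides $l!$, and they do not depend on $\theta_n$.

Next define
\[
t(g,a)=a+\sum_ng_nq_nl^n\quad(a<l),\qquad
t(g,l)=t_0-\sum_ng_np_nl^n.
\]
When $g$ increases by $1$, each of the two sums increases by at least
$l^n-(l-1)(l+\dots+l^{n-1})=l$, where $n$ is the digit that becomes $1$.
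So for large $t_0$, the function $t$ is positive and strictly
increasing along the marked points.

We choose the coordinates $y_{m,a}$, at first in $\mathbb Q$, for
$m=1,\dots,R-1$ in turn. Given those with smaller $m$, the
$ne_{m+1}$-coordinate of $\phi_{W_n}(\delta_n)=0$ has a rational
solution, since $q_n\ne0$. It remains a solution if we add $Lq_nl^n$ to
each $y_{m,a}(\delta_n)$ with $a<l$ and subtract $Lp_nl^n$ from
$y_{m,l}(\delta_n)$. Assign to $z(g,a)$ the value
$Lt(0,a)+y_{m,a}(D_g)$. This is $Lt(g,a)$ plus a term independent of
$L$. For large $L$ these values satisfy \eqref{E:steep}, where $E$
bounds the number of arcs in our skeletons. After the last $m$, clear
denominators. This preserves both \eqref{E:steep} and the nesting
equations, which are homogeneous in the $y$-coordinates.

Apply Proposition \ref{P:build} to all choices of $\eta$, $\epsilon$ and
$(\theta_n)$ at once, and multiply the $y$-coordinates of each
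$\delta_n$ by the resulting $N$. Then \eqref{E:data} holds and
$\phi_{W_n}(\delta_n)=0$. Changing $\theta_n$ from $0$ to $1$ adds
$\alpha_r$ to $\psi(\delta_n)$. So one of the two choices gives
$\chi(\psi(\delta_n))\ne1$.
\end{proof}

Let $\lambda_\eta$ be the resulting partition with
$\epsilon_g=\sum_ng_n\bmod2$. Let $\pi_\eta$ be the one with every
$\epsilon_g$ reversed.

\begin{lemma}\label{L:low}
For every $\eta$, the statistic $\mathbf s$ agrees for $\lambda_\eta$
and $\pi_\eta$ on levels $0,\dots,l-1$.
\end{lemma}

\begin{proof}
For a sequence $A$ of pairs $(D_g,\epsilon_g)$ and a word $W$ of length
$p$, define an element of the group ring of $\Gamma$ by
\[
\langle W,A\rangle=\sum_{g_1<\dots<g_p}\ \prod_{i=1}^p
\mathbf X^{\phi_i(D_{g_i})+\epsilon_{g_i}\kappa_i}.
\]
Here $g_1,\dots,g_p$ are positions in $A$. Let $A+\delta$ be obtained by
adding $\delta$ to every $D_g$. Then
\[
\langle W,A+\delta\rangle=\mathbf X^{\phi_W(\delta)}\langle W,A\rangle,
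\qquad
\langle W,AB\rangle=\sum_{W=W'W''}\langle W',A\rangle\langle W'',B\rangle.
\]
Start with the one-term sequences $A_0=(0,0)$ and $B_0=(0,1)$, and put
\[
A_n=A_{n-1}(B_{n-1}+\delta_n),\qquad B_n=B_{n-1}(A_{n-1}+\delta_n).
\]
Then $A_h$ and $B_h$ are the sequences of $\lambda_\eta$ and $\pi_\eta$.
Let $\Delta_n(W)=\langle W,A_n\rangle-\langle W,B_n\rangle$. It vanishes
if $W$ is not active.

We claim that $\Delta_n(W_i)=0$ for $i\le n$, and use induction on $n$.
Every active proper factor of $W_i$ is among $W_1,\dots,W_{i-1}$. So in
the expansion of $\Delta_n(W_i)$, all terms with both $W'$ and $W''$
nonempty cancel. This leaves
\[
\Delta_n(W_i)=\big(1-\mathbf X^{\phi_{W_i}(\delta_n)}\big)\,
\Delta_{n-1}(W_i).
\]
The second factor is zero if $i<n$, and the first is zero if $i=n$. This
proves the claim.

Now fix a frame on a level below $l$, the set $I\cap[H]$, and the
scheme, with word $W$. By \eqref{E:scheme}, the corresponding extensions
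of $\lambda_\eta$ and $\pi_\eta$ have generating functions
$\mathbf X^{\mathbf c}\langle W,A_h\rangle$ and
$\mathbf X^{\mathbf c}\langle W,B_h\rangle$. These are equal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:cross}}]
By Lemma \ref{L:low}, it suffices to find $\eta$ for which $s$ does not
agree on level $l$. We show that
\[
\Sigma=\sum_{\nu,I}\sum_\eta(-1)^{|\eta|}
\Big(\chi\big(s(\lambda_\eta[\nu,I])\big)-
\chi\big(s(\pi_\eta[\nu,I])\big)\Big)
\]
is nonzero, where $(\nu,I)$ runs over level $l$ and
$|\eta|=\sum_a\eta_a$.

Fix $(\nu,I)$. By \eqref{E:cr} and \eqref{E:skel}, the value of $s$ can
depend on $\eta_a$ only if two crossing links end at $z(g,a)$ and
$z(g,a+1)$ for some $g$. It can depend on $\epsilon$ only if the same
holds with $a=l-1$. So the inner sum vanishes unless such a pair of
links exists for every $a\le l-1$. There are at most $l$ links, so in
that case each label occurs exactly once. It follows that the links end
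at the $l$ points of one site $g$. Consecutive links cross, so $\nu$ is
the $l$-crossing.

For this extension, \eqref{E:cr}, \eqref{E:bundle} and \eqref{E:skel}
give
\[
s=s_0+\psi(D_g)+(|\eta|+\epsilon_g)\,\alpha_r,
\]
where $s_0$ is independent of $g,\eta,\epsilon$. Since
$\zeta^{\epsilon_g}-\zeta^{1-\epsilon_g}=(-1)^{\epsilon_g}(1-\zeta)$,
we obtain
\begin{align*}
\Sigma&=\chi(s_0)(1-\zeta)^{l-1}\sum_g(-1)^{\sum_ng_n}\chi(\psi(D_g))\\
&=\chi(s_0)(1-\zeta)^{l-1}\prod_{n=1}^h\big(1-\chi(\psi(\delta_n))\big).
\end{align*}
This is nonzero by Lemma \ref{L:delta}.
\end{proof}

\section{Nestings Modulo $n$ and Proof of Theorem \ref{T:depth}}
\label{S:mod}

It remains to treat a nesting weight of finite order. Fix $r\ge3$,
$n\ge2$ and a primitive $n$-th root of unity $\zeta$. All congruences
in this section are modulo $n$. For a permutation $\sigma$ of $[l]$, let
$c_i(\sigma)$ be the number of $i'>i$ with $\sigma(i')<\sigma(i)$. The
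map $\sigma\mapsto(c_1,\dots,c_l)$, the Lehmer code, is a bijection
onto the set of sequences with $0\le c_i\le l-i$. Put
\[
N_p(l)=\sum_\sigma\zeta^{\dec_r(\sigma)},
\]
where the sum is over the $\sigma$ with $c_p\equiv1$ and $c_i\equiv0$
for all $i\ne p$.

\begin{lemma}\label{L:diff}
For infinitely many $d$ there is an $l>d$ such that
\[
\sum_{i=0}^d(-1)^{d-i}\binom diN_{i+1}(l)\ne0.
\]
\end{lemma}

\begin{proof}
Fix $p$ and let $l\to\infty$. The number of permutations in the sum
$N_p(l)$ is asymptotic to $\Omega_l=\prod_{i=1}^l\lceil i/n\rceil$.

We obtain $\dec_r(\sigma)$ by summing $c_i(\sigma)$ over the decreasing
subsequences of length $r-1$, where $i$ is the last position of the
subsequence. For our permutations, $\dec_r(\sigma)$ is therefore
congruent to the number $k_p(\sigma)$ of such subsequences ending at
position $p$. This number depends only on the relative order of
$\sigma(1),\dots,\sigma(p)$.

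Choose $\sigma$ uniformly among the permutations in the sum. Then
$c_1/l,\dots,c_p/l$ are independent and converge in distribution to
uniform variables on $[0,1]$. Since $0<\sigma(i)-c_i\le i$, the relative
order of the first $p$ entries is asymptotically uniform. Hence
\[
\frac{N_p(l)}{\Omega_l}\longrightarrow
L_p=\frac1{p!}\sum_\tau\zeta^{k_p(\tau)},
\]
where $\tau$ runs over the permutations of $[p]$. We have $|L_p|\le1$,
$L_1=1$, and $L_{r-1}=1+(\zeta-1)/(r-1)!\ne1$. A bounded nonconstant
sequence is not given by a polynomial. By Newton's formula, the $d$-th
forward difference of $(L_p)$ at $p=1$ is therefore nonzero for
infinitely many $d$. For each such $d$, every large $l$ will do.
\end{proof}

\begin{proposition}\label{P:mod}
The statistic $ne_r\bmod n$ has infinite depth.
\end{proposition}

\begin{proof}
To a word $W$ over the alphabet $(\Z/n\Z)^2$ we associate a partition
$\pi_W$, using the moves of Section \ref{S:build} with $H=r$ and no
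reserved arcs. For each letter $(a,b)$ in turn, make moves of types
$P(p,1)$, $p<r$, and then append a singleton. By (Q) and
unitriangularity, the moves can be chosen so that at this singleton
\[
v_{r-1}\equiv a,\qquad v_{r-2}\equiv b,\qquad
v_m\equiv0\quad(1\le m<r-2).
\]
At the end, make moves of type $P(r,1)$ until $ne_r\equiv0$, and close
the open arcs from oldest to youngest. The block minima of $\pi_W$
correspond to the letters $(a_i,b_i)$ of $\widetilde W=(0,0)^rW$, and
\eqref{E:ne} becomes
\begin{equation}\label{E:mod}
ne_r(\pi_W[\nu,I])\equiv ne_r(\nu)+
\sum_{p=1}^t\big(a_{i_p}+c_p(\sigma)\,b_{i_p}\big).
\end{equation}
So the distribution on level $l$ depends only on the numbers of
occurrences in $\widetilde W$ of the scattered subwords of length at
most $l$. Take $d$ and $l$ as in Lemma \ref{L:diff}, and let $F(W)$ be
the sum of $\zeta^{ne_r}$ over $\T(\pi_W,l)$.

Let $A$ be the word with letters $(0,j)$, and $B$ the word with letters
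$(-j,j)$, for $j=0,\dots,n-1$. The sum of $\zeta^{a+cb}$ over the
letters of $A$ is $n$ if $c\equiv0$, and $0$ otherwise. The sum over
the letters of $B$ is $n$ if $c\equiv1$, and $0$ otherwise.

By \eqref{E:mod}, $F(A^XB^ZA^Y)$ is a polynomial in $X,Y,Z$ of degree at
most $l$. Its terms of degree $l$ come from $l$ links ending in $l$
different copies of $A$ or $B$. Hence the coefficient $\Phi(X,Y)$ of
$Z^1$ has degree at most $l-1$, and its part of degree $l-1$ is
\[
\Phi_0(X,Y)=n^l\sum_{p=1}^lN_p(l)\,
\frac{X^{p-1}Y^{l-p}}{(p-1)!\,(l-p)!}.
\]

Put $U_0=B^ZA$, $V_0=A$, $U_{i+1}=U_iV_i$ and $V_{i+1}=V_iU_i$. If two
words $U,V$ have equal counts of scattered subwords up to length $i$,
then $UV$ and $VU$ have equal counts up to length $i+1$. Indeed, an
occurrence either lies within one factor or splits into two shorter
occurrences. So $W=A^XU_dA^Y$ and $W'=A^XV_dA^Y$ have equal counts up to
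length $d$. Therefore $ne_r\bmod n$ agrees for $\pi_W$ and $\pi_{W'}$
on levels $0,\dots,d$.

The difference $F(W)-F(W')$ is a polynomial in $X,Y,Z$. To find its
coefficient of $Z^1$, give each factor $B^Z$ its own exponent. The part
linear in these exponents is a sum over the factors, each taken with
the others deleted. Writing $\partial=\partial_X-\partial_Y$, the
coefficient is thus
\[
\sum_{g=0}^{2^d-1}(-1)^{\sum_ig_i}\,\Phi(X+g,\,Y+2^d-g)
=\prod_{i=0}^{d-1}\big(1-e^{2^i\partial}\big)\,\Phi(X,Y+2^d),
\]
where the $g_i$ are the binary digits of $g$. Its part of degree
$l-1-d$ is $(-1)^d2^{\binom d2}\partial^d\Phi_0$. The coefficient of
$Y^{l-1-d}$ in $\partial^d\Phi_0$ is $n^l/(l-1-d)!$ times the nonzero
sum in Lemma \ref{L:diff}. So $F(W)\ne F(W')$ for some nonnegative
integers $X,Y,Z$, and the statistic does not agree on level $l$. Since
$d$ can be arbitrarily large, the depth is infinite.
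\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:depth}}]
If $r=2$, the depth is at most $2$ by Theorem \ref{T:main}. It equals
$2$ because $\{\{1\}\}$ and $\{\{1\},\{2\}\}$ agree on level $0$ and
have first levels of different sizes.

Let $r\ge3$. If $\alpha\ne0$, the depth is infinite by Theorem
\ref{T:cross}. If $\alpha=0$ and $\beta$ has finite order $n\ge2$, it is
infinite by Proposition \ref{P:mod}. If $\alpha=0$ and $\beta$ has
infinite order, we may take $G=\Z$ and $\beta=1$. The depth is then at
most $r$ by Theorem \ref{T:main}, and at least $r$ by Example
\ref{X:sharp}.
\end{proof}

\noindent\textsc{Remark.}
Theorem \ref{T:depth} settles all statistics of a single order, and
Theorem \ref{T:cross} settles all statistics that involve a crossing of
order at least three. Among the remaining statistics of mixed order, we
have not determined the depth in general. The simplest open case is the
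pair $(cr_2,ne_3)$. We have also not considered an analogue of Theorem
\ref{T:main}(b) for $r\ge3$.

\end{document}
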